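# Exact simulation of the rough Heston model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the rough Heston price at $n$ equally spaced dates can be sampled to total variation error $\varepsilon$ at expected cost $O(n^2\log^2(n/\varepsilon))$. It can also be sampled exactly, at expected cost polynomial in $n$. The results cover all Hurst indices $H\in(-\frac12,\frac12]$, all correlations $|\rho|<1$, and the multifactor Heston models. No Feller condition is needed. The method rests on an exact identity between the model and a finite binary branching process.

## 1. Introduction

### The model

Let $\sigma>0$, $b\ge0$, $|\rho|<1$ and $\bar\rho=\sqrt{1-\rho^2}$. The Volterra Heston log-price $X$ and variance $V$ solve
$$dX_t=-\tfrac12V_t\,dt+\sqrt{V_t}\,(\rho\,dB_t+\bar\rho\,dB^\perp_t),\qquad V_t=V_0+\int_0^tK(t-x)\big((a-bV_x)\,dx+\sigma\sqrt{V_x}\,dB_x\big).$$
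The kernel $K=1$ gives Heston's model, and sums of exponentials give the multifactor models. The kernel $K(t)=t^{\alpha-1}/\Gamma(\alpha)$, with $\alpha=H+\frac12$, gives the rough Heston model [9].

We use the integrated form, which also makes sense for $H\le 0$:
$$U_t=\int_0^tK(t-x)\Theta_x\,dx,\qquad \Theta_t=\mu[0,t]-bU_t+\sigma Z_t,\qquad X_t=X_0-\tfrac12U_t+\rho Z_t+\bar\rho B'_{U_t}.\tag{1}$$
Here $Z$ is a continuous local martingale with $Z_0=0$ and $\langle Z\rangle=U$. The Brownian motion $B'$ is independent of $(U,Z)$, and $\mu$ is a finite measure on $[0,T]$, of mass $|\mu|$. The first system is the case $U=\int V\,dt$, $Z=\int\sqrt V\,dB$ and $\mu=V_0K^\dagger+a\,dx$, where $K^\dagger*K=1$. See [1, 3] for existence and uniqueness in law.

Fix dates $0=t_0<\dots<t_n=T$. The *cells* are $I_1=[0,t_1]$ and $I_j=(t_{j-1},t_j]$. Put $\Delta=\min(1,|I_1|,\dots,|I_n|)$, so that $n\le T/\Delta$. Define the resolvent $K_Q$ by $K_Q+QK*K_Q=K$. We assume:

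* **(A1)** $K\in L^1(0,T)$ and $K\ge k_0>0$. There is $\ell\ge0$ with $b+\ell>0$ such that, for every $Q\ge b$, the function $K_Q$ is nonnegative and nonincreasing on $(0,T]$, and $(Q+\ell)\int_0^TK_Q\le1$.
* **(A2)** $\mu\ge a\,dx$ for some $a>0$, and $\mu(I_j)\le D\,\mu(\text{left half of }I_j)$ for every $j$.

These hold for every nonzero, locally integrable, completely monotone $K$ and all $V_0\ge0$, $a>0$, $b\ge0$, except when $K$ is constant and $b=0$ (Section 3).

Constants $C,c>0$ depend only on $T,\sigma,b,\rho,a,D,|\mu|,k_0,\|K\|_1,\ell$. They can be computed by following the proofs.

Let $\tau_Q$ have density $QK_Q$ on $(0,T]$ and equal $\infty$ with the remaining probability. We count cost in the usual real-number model. Arithmetic, comparisons, integer parts, elementary functions and uniform random numbers have unit cost. So do evaluating $\mu[0,t]$ and drawing from $\mu/|\mu|$ or from the law of $\tau_Q$. In the rough Heston model these last operations are elementary (Section 3).

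### Results

**Theorem 1.** *For every $\varepsilon\in(0,1)$, the algorithm of Section 2 samples $(X_{t_1},\dots,X_{t_n})$ with total variation error at most $\varepsilon$, at expected cost at most*
$$C\,\Delta^{-2}\log^2\frac{2}{\varepsilon\Delta}.$$

**Theorem 2.** *There is an algorithm whose output has exactly the law of $(X_{t_1},\dots,X_{t_n})$ and whose expected cost is at most $C\Delta^{-d}$, where $d$ is an absolute constant.*

For equally spaced dates, the cost in Theorem 1 equals that of one naively implemented Euler path on the monitoring grid, up to logarithms. The error bound holds for all measurable payoffs with values in $[0,1]$, including digital and discrete barrier options. Theorem 2 gives unbiased Monte Carlo estimators, with root mean square error $\varepsilon$ at cost $O(\varepsilon^{-2})$, for every square-integrable payoff on the given dates. If $b>0$, the constants are uniform in $H\in[0,\frac12]$.

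The algorithms output the price, and not the variance. The exponent $d$ obtained here is large, so Theorem 2 is a complexity result and Theorem 1 is the candidate for implementation. Floating-point effects are not studied.

### Previous results

For the classical Heston model, Broadie and Kaya [7] gave an exact method that relies on the Markov property. Alfonsi and Lombardo [5, 19] obtained weak order $2\nu$ for payoffs with $12\nu$ derivatives, assuming either $\sigma^2\le4a$ or exact sampling of the variance. They treat the multifactor proxy of rough Heston only numerically, and leave its convergence theory open.

For rough Heston, convergence without a rate is known for Euler schemes [22], for the inverse Gaussian scheme [2] and for integer-valued autoregressive schemes [23]. The accuracy of the schemes in [6b, 14] is established numerically. Bayer and Breneis [6a] bound the error caused by changing the kernel, but the resulting model must still be simulated. Polynomial weak rates are known for Gaussian-driven volatility [4, 11, 13], and for nonsingular kernels with smooth coefficients [8]. The characteristic function is known [3, 9], but inverting it directly on $n$ dates has cost exponential in $n$. Pathwise uniqueness fails [17, 21], which obstructs arguments based on strong approximation.

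To my knowledge, no convergence rate had been proved for a path simulation scheme in the rough Heston model, and no exact sampler with cost polynomial in the number of dates was known.

Several ideas used below come from elsewhere. Rough Heston is a limit of branching systems [9] and is related to superprocesses [24]. Representing quadratic equations by binary trees goes back to McKean [20], and our forest is analogous to the Poisson skeleton of a superprocess [10]. Making a sampler exact by a rarely invoked correction is a known strategy; see [15]. The new ingredients are the identity of Proposition 4, the estimate of Lemma 5, and the fact that the resulting signed kernels are probability densities up to exponentially small errors.

## 2. The algorithm

Put
$$\gamma=\rho/\sigma,\qquad \beta=\gamma b-\tfrac12,\qquad \zeta(\xi)=i\beta\xi-\tfrac12\bar\rho^2\xi^2,\qquad Y_j=X_{t_j}-X_{t_{j-1}}+\gamma\mu(I_j).$$
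It suffices to sample $Y$. Write $U(I_j)$ and $Z(I_j)$ for increments, and $\Theta(I_j)=\mu(I_j)-bU(I_j)+\sigma Z(I_j)$. Given $(U,Z)$, the $Y_j$ are independent Gaussians with variances $\bar\rho^2U(I_j)$. By (1),
$$\Phi(\xi):=\mathbb Ee^{i\xi\cdot Y}=\mathbb E\exp\sum_j\big(\zeta(\xi_j)U(I_j)+i\gamma\xi_j\Theta(I_j)\big).\tag{2}$$

The parameters are an integer $m\ge1$ and a number $\kappa\ge Am/\Delta$. Set
$$\Xi=\Xi_m=\frac{C_2m}{\Delta},\quad r=\frac{\sigma^2\kappa}2,\quad R=2r+b,\quad p_2=\frac rR,\quad p_0=\frac{r+b}R,\quad\lambda=\kappa(r+b).$$
The constants $C_2\ge1$, $\delta_0$ and then $A$ are fixed in Sections 5 and 6. We always take $A$ large enough that $\kappa\ge1$ and $r\ge b$. Then $\frac13\le p_2\le\frac12$ and $\lambda\le\sigma^2\kappa^2$. Theorem 1 uses $m=\lceil C\log(2/(\varepsilon\Delta))\rceil$ and $\kappa=Am/\Delta$.

**Step 1: grow a forest.** Roots are born at the points of a Poisson process of intensity $\kappa\mu$. A particle born at time $x$ dies at time $y=x+\tau_R$. It is a *leaf* with probability $p_0$. Otherwise, provided $y\le T$, it is replaced by two particles born at $y$. All choices are independent.

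**Step 2: count leaves.** Let $N_j$ be the number of leaves that are born and die in $I_j$. For every other leaf, toss a fair coin. On heads, count it in $N_j^+$, where $I_j$ contains its birth time. On tails, count it in $N_j^-$, where $I_j$ contains its death time, or ignore it if it dies after $T$. Put $M_j=N_j^++N_j^-$.

**Step 3: form one kernel per cell.** With $\chi(t)=\min(1,(2-|t|)_+)$, let
$$W_j(\xi)=\Big(1+\frac{\zeta(\xi)}\lambda\Big)^{N_j}\Big(1+\frac{2i\gamma R\xi}\lambda\Big)^{N_j^+}\Big(1+\frac{2\zeta(\xi)-2i\gamma R\xi}\lambda\Big)^{N_j^-},$$
$$h_j(y)=\frac1{2\pi}\int\chi(\xi/\Xi)\,W_j(\xi)\,e^{-i\xi y}\,d\xi .$$
The function $h_j$ is real and has integral $1$. Define a centre, a variance and a window by
$$\bar y_j=\frac{\beta(N_j+2N_j^-)+2\gamma R(N_j^+-N_j^-)}\lambda,\qquad\varsigma_j^2=\frac{\bar\rho^2N_j}\lambda,\qquad E_j=\{y:|y-\bar y_j|\le2\sqrt m\,\varsigma_j\}.$$

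**Step 4: sample.** Call cell $j$ *good* if
$$\varsigma_j\Xi\ge8\sqrt m\qquad\text{and}\qquad\delta_j:=\Xi/\kappa+M_j/N_j\le\delta_0 .$$
On a good cell, $h_j>0$ on $E_j$ by Lemma 7, and we let $\tilde h_j$ be the probability density proportional to $h_j\mathbf 1_{E_j}$. On other cells, let $\tilde h_j$ be the standard normal density. Output a sample from $\prod_j\tilde h_j(y_j)$.

## 3. Preliminaries

**The assumptions.** Let $K$ be completely monotone. By [16, Ch. 5, Theorems 3.1 and 5.4], $K_Q$ is completely monotone, and $K^\dagger$ is a point mass at $0$ plus a completely monotone density. This gives (A2) with $D=2$. Let $\ell$ be the value of that density at $T$, which is positive unless $K$ is constant. Convolving the resolvent equation with $K^\dagger$ gives
$$1-Q\int_0^tK_Q=(K_Q*K^\dagger)(t)\ge\ell\int_0^tK_Q,$$
and (A1) follows.

**Lifetimes.** For the fractional kernel, $K^\dagger(dx)=x^{-\alpha}dx/\Gamma(1-\alpha)$ when $\alpha<1$, and $\tau_Q$ is a Mittag-Leffler variable [12]. With independent uniforms $\mathsf u_1,\mathsf u_2$, it is
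$$Q^{-1/\alpha}\log(1/\mathsf u_1)\Big(\frac{\sin\alpha\pi(1-\mathsf u_2)}{\sin\alpha\pi\mathsf u_2}\Big)^{1/\alpha},$$
replaced by $\infty$ if it exceeds $T$. For a finite sum of exponentials, $QK_Q$ is a finite mixture of exponential densities, possibly defective.

In general, put $F_Q(t)=\mathbb P(\tau_Q\le t)$. The nonincreasing function $1-F_Q$ satisfies $(1-F_Q)+QK*(1-F_Q)=1$. Hence
$$1-F_Q(t)\le(1+Qk_0t)^{-1}.\tag{3}$$
Let $Q=sR\ge b$ with $0<s\le1$. The resolvent identity $K_Q=K_R+(R-Q)K_R*K_Q$ gives
$$F_Q(t)=\mathbb E\big[s+(1-s)F_Q(t-\tau_R);\ \tau_R\le t\big].\tag{4}$$

**Supersolutions.** Consider a product of nonnegative weights over an almost surely finite tree. Suppose a function $\bar w\ge0$ of the birth time is a supersolution of the one-step recursion for the expected product. Then $\bar w$ bounds that expectation. Indeed, replacing the subtrees rooted in generation $k$ by $\bar w$ gives a nonnegative supermartingale in $k$, and Fatou's lemma applies.

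**Lemma 3.** *Let $L$ be the number of particles in the forest. Then $\mathbb EL\le C\kappa^2$, $\mathbb Ee^{cL/\kappa^2}\le C$ and $\mathbb Ee^{cU_T}\le C$.*

*Proof.* Let $\vartheta=(b+\ell)/(R+\ell)$, so that $c/\kappa\le\vartheta\le C/\kappa$. By (A1), a particle has children with probability at most $r/(R+\ell)=(1-\vartheta)/2$. So each tree has expected size at most $1/\vartheta$. Also
$$e^{\vartheta^2/2}\Big(1+\tfrac{1-\vartheta}2\big((1+\vartheta)^2-1\big)\Big)=e^{\vartheta^2/2}(1-\vartheta^2/2)(1+\vartheta)\le1+\vartheta .$$
Therefore the size $L'$ of one tree satisfies $\mathbb Ee^{\vartheta^2L'/2}\le1+\vartheta$, whatever its birth time. The Poisson formula gives $\mathbb Ee^{\vartheta^2L/2}\le e^{\kappa|\mu|\vartheta}\le C$.

Let $\theta=1/(2\sigma\|K\|_1)$ and $Z^*=\sup_t(Z_t-\theta U_t)$. The exponential supermartingale inequality gives $\mathbb P(Z^*>x)\le e^{-2\theta x}$. By (1), $U_T\le\|K\|_1(|\mu|+\sigma Z^*)+U_T/2$, which proves the last claim. ∎

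In particular, $Y$ has some exponential moments, so $\Phi$ is holomorphic near $\mathbb R^n$.

## 4. An exact identity

The next identity holds for each fixed $\kappa$. No limit is taken.

**Proposition 4.** *Let $u,v$ be real functions that are constant on each cell, vanish after $T$, and are sufficiently small. Let $x$ and $y$ denote the birth and death times of a leaf. Then*
$$\mathbb E\prod_{\rm leaves}\Big(1+\frac{u(y)+R\,(v(x)-v(y))}\lambda\Big)=\mathbb E\exp\Big(\int u\,dU+\int v\,d\Theta\Big),\tag{5}$$
*where $d\Theta=d\mu-b\,dU+\sigma\,dZ$ on $[0,T]$.*

*Proof.* Let $w(x)$ be the expected product over one tree born at $x$. Put $\psi=\kappa(w-1)$, with $\psi=0$ after $T$. By the bound on $L'$, $\psi$ is uniformly small when $u$ and $v$ are small. By the Poisson formula, the left side of (5) is $\exp\int\psi\,d\mu$.

Condition on the first particle, write $y=x+\tau_R$, and use $\lambda=\kappa Rp_0$. This gives
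$$\psi(x)=\mathbb E\big[p_2\big(2\psi(y)+\psi(y)^2/\kappa\big)+u(y)/R+v(x)-v(y)\big].$$
Write $(K\star g)(x)=\int_x^TK(y-x)g(y)\,dy$ and $F=u-b\psi+\frac12\sigma^2\psi^2$. Since $2r=R-b$, the last display reads
$$\psi-v=K_R\star\big(R(\psi-v)+F\big).$$
Apply $1+RK\star$ to both sides and use the resolvent equation. We obtain the Riccati–Volterra equation
$$\psi=v+K\star F.\tag{6}$$

For bounded measurable $g$ we have $\int g\,dU=\int(K\star g)\,d\Theta$. For $g=\mathbf 1_{[0,t]}$ this is (1) after an integration by parts, and the general case follows by a monotone class argument. Taking $g=F$ and using (6),
$$\int u\,dU+\int v\,d\Theta=\int\psi\,d\Theta+\int\big(b\psi-\tfrac12\sigma^2\psi^2\big)dU=\int\psi\,d\mu+\sigma\int\psi\,dZ-\tfrac12\sigma^2\int\psi^2\,dU .$$
Novikov's condition holds by Lemma 3, because $\psi$ is small. So the right side of (5) also equals $\exp\int\psi\,d\mu$. ∎

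Let $N_j'\ge N_j$ be the number of leaves that die in $I_j$. With $v=0$, (5) identifies the generating function of $(N_j')_j$ near $(1,\dots,1)$. By analyticity,
$$\mathbb E\prod_j(1-z_j)^{N'_j}=\mathbb E\exp\Big(-\lambda\sum_jz_jU(I_j)\Big),\qquad z\in[0,1]^n.\tag{7}$$

## 5. Internal leaves outnumber crossing leaves

Let $D'=\max(16,2D+2)$. Choose $C_1$ with $aC_1\ge12$ and $\sigma^2C_1\ge\max(b,2/k_0)$. Put
$$s=\frac{C_1m}{\kappa\Delta},\qquad s'=4D'^2s^2,\qquad\Psi_j=m+\tfrac12sM_j-s'N_j .$$
Fix $C_2=\max(1,16D'C_1\sigma/\bar\rho)$, so that
$$64\,s'\lambda\le\bar\rho^2\Xi^2.\tag{8}$$
We have $s\le C_1/A$ and $\Xi/\kappa=(C_2/C_1)s$. Both are as small as we wish once $A$ is large. In particular, we assume $D's\le\frac12$.

**Lemma 5.** *For every $S\subset\{1,\dots,n\}$, we have $\mathbb E\exp\sum_{j\in S}\Psi_j\le e^{-5m|S|}$.*

*Proof.* Let $\mathcal F_j$ be the history of the forest on $[0,t_j]$, where the type of a particle is revealed when it dies. Let $\mathcal F_0$ be trivial. Let $\bar M_j\ge M_j$ count the particles born in $I_j$ that die after $t_j$, together with the leaves born before $I_j$ that die in $I_j$. The variable
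$$\Pi_j=(1+s)^{\bar M_j}(1-s'/2)^{N_j}$$
is $\mathcal F_j$-measurable, and $e^{\Psi_j}\le e^m\Pi_j$. So it suffices to prove $\mathbb E[\Pi_j\mid\mathcal F_{j-1}]\le e^{-6m}$. Given $\mathcal F_{j-1}$, the variable $\Pi_j$ is a product of independent contributions from the particles alive at the start of $I_j$ and from the roots in $I_j$.

*A particle born at $x\in I_j$.* The expected contribution $w(x)$ of its subtree satisfies, with $y=x+\tau_R$,
$$w(x)=\mathbb E\big[\mathbf 1_{y>t_j}(1+s)+\mathbf 1_{y\le t_j}\big(p_2w(y)^2+p_0(1-s'/2)\big)\big].$$
Let $Q=sR$. By the choice of $C_1$, we have $Q\ge\max(b,2/(k_0\Delta))$. Define
$$\bar w(x)=1+s-D's\,F_Q(t_j-x)\ge0.$$
Use $|\bar w-1|\le D's$, $b/R\le s$ and $p_2\le\frac12\le p_0$ to get
$$\begin{aligned}p_2\bar w^2+p_0(1-s'/2)&=\bar w-\tfrac bR(\bar w-1)+p_2(\bar w-1)^2-p_0s'/2\\&\le\bar w+D's^2-\tfrac12D'^2s^2\ \le\ \bar w-D's^2 .\end{aligned}$$
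At the point $y$, this is at most $1+s-D's\big(s+(1-s)F_Q(t_j-y)\big)$. By (4), $\bar w$ is a supersolution, so $w\le\bar w\le 1+s$. By (3), $\bar w\le1+s-D's/2$ on the left half of $I_j$.

*A particle born before $I_j$.* If it dies after $t_j$, it contributes $1$. Otherwise its death time $y$ has a nonincreasing conditional density on $I_j$, by (A1). So $y$ lies in the left half with probability at least $\frac12$, and $\mathbb E\bar w(y)\le1+s-D's/4$. The expected contribution is then at most
$$(1+s)\big(p_0+p_2\,\mathbb E\bar w(y)\big)\le(1+s)\big(1-p_2s(D'/4-1)\big)\le(1+s)(1-s)\le1 .$$

*The roots.* By (A2), their expected contribution is at most
$$\exp\Big(\kappa\int_{I_j}(\bar w-1)\,d\mu\Big)\le\exp\big(\kappa s(D-D'/2)\,\mu(\text{left half of }I_j)\big)\le e^{-\kappa sa\Delta/2}\le e^{-6m}.\qquad∎$$

Dropping $M_j$ gives $\mathbb E\exp(-s'\sum_{j\in S}N_j)\le e^{-6m|S|}$. With (7) and (8), we obtain for every $m\ge1$
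$$\mathbb E\exp\Big(-\frac{\bar\rho^2\Xi_m^2}{64}\sum_{j\in S}U(I_j)\Big)\le e^{-6m|S|}.\tag{9}$$
Hence $U(I_j)>0$ almost surely. Let $f_j$ be the conditional Gaussian density of $Y_j$, and let $f(y)=\mathbb E\prod_jf_j(y_j)$ be the density of $Y$. By (9), the expected modulus of the conditional characteristic function decays exponentially in $|\xi|_\infty$. So Fourier inversion recovers $f$ from $\Phi$ at every point.

## 6. The kernels

Let $\xi\in\mathbb C$ with $|\xi|\le4\Xi$. Then $|\zeta(\xi)|\le C\Xi|\xi|$. For large $A$, each of the three bases in $W_j$ is within $\frac12$ of $1$. Since $|\log(1+z)-z|\le|z|^2$ for $|z|\le\frac12$,
$$\Big|\log W_j(\xi)-i\bar y_j\xi+\tfrac12\varsigma_j^2\xi^2\Big|\le C\Big(\frac{\Xi^2}{\kappa^2}N_j+M_j\Big)\frac{|\xi|^2}{\kappa^2},\qquad\Big|\frac{W_j'(\xi)}{W_j(\xi)}\Big|\le C(N_j+M_j).\tag{10}$$
These constants do not depend on $A$. For real $|\xi|\le2\Xi$ and large $A$, it follows that
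$$|W_j(\xi)|\le\exp\big(-\tfrac14\varsigma_j^2\xi^2+CM_j\xi^2/\kappa^2\big)\le e^{\Psi_j^+/2}.\tag{11}$$
The second inequality uses $M_j\le2\Psi_j^+/s+8D'^2sN_j$ and $\Xi^2/\kappa^2\le Cs^2$, where $\Psi_j^+=\max(\Psi_j,0)$.

**Lemma 6.** *For real $\xi$ with $|\xi|_\infty\le2\Xi$, we have $\Phi(\xi)=\mathbb E\prod_jW_j(\xi_j)$.*

*Proof.* First let $\xi$ be small and purely imaginary. Apply (5) with $u=\zeta(\xi_j)$ and $v=i\gamma\xi_j$ on $I_j$. Averaging $\prod_j W_j$ over the fair coins gives the product in (5), so the claim follows from (2).

Now let each $\xi_j$ be within distance $\eta$ of $[-2\Xi,2\Xi]$. By (10) and (11), $\prod_j|W_j(\xi_j)|\le e^{C\eta L}\prod_je^{\Psi_j^+/2}$. For small $\eta$ this is integrable, by Cauchy–Schwarz and Lemmas 3 and 5. Both sides of the claimed identity are therefore holomorphic on this connected set, and they agree there. ∎

Let $g_j$ be the normal density with mean $\bar y_j$ and variance $\varsigma_j^2$.

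**Lemma 7.** *There are constants $\delta_0>0$ and $m_0$ such that the following holds on every good cell when $m\ge m_0$. Write $x=(y-\bar y_j)/\varsigma_j$.*

1. *For real $|\xi|\le2\Xi$, we have $|W_j(\xi)|\le e^{-\varsigma_j^2\xi^2/4}$. In particular, $|h_j|\le\Xi$.*
2. *If $y\notin E_j$, then $|h_j(y)|\le C\Xi e^{-m}$.*
3. *If $y\in E_j$, then $h_j(y)>0$ and*
$$\Big|\log\frac{h_j(y)}{g_j(y)}\Big|\le C\big(\delta_j(1+x^2)+e^{-m}\big)\le\frac{1+x^2}4 .$$

*Proof.* Drop the index $j$. The first error term in (10) is at most $C\delta\varsigma^2|\xi|^2$, which gives part 1.

Let $\Omega=\varsigma\Xi\ge8\sqrt m$ and $\mathcal K(z)=\log W(-iz/\varsigma)-\bar yz/\varsigma$. This function is real on the real axis, and $|\mathcal K(z)-z^2/2|\le C\delta|z|^2$ for $|z|\le4\Omega$. Cauchy's estimate gives
$$|\mathcal K''(z)-1|\le\delta':=C\delta\qquad(|z|\le2\Omega).$$
Choose $\delta_0$ so that $\delta'\le\frac15$. We have
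$$\varsigma h(y)=\frac1{2\pi}\int\chi(t/\Omega)\,e^{\mathcal K(it)-itx}\,dt,$$
and the range $|t|>\Omega$ contributes $O(e^{-8m})$.

Let $\eta$ be real, with $|\eta|\le\Omega/2$ and $\eta x\ge0$. Move the segment $[-i\Omega,i\Omega]$ to $\operatorname{Re}z=\eta$. On the two connecting segments,
$$\operatorname{Re}(\mathcal K(z)-zx)\le-\tfrac38\Omega^2+\tfrac58\delta'\Omega^2\le-\tfrac14\Omega^2 .$$
Taylor's formula at $\eta$ now gives
$$\varsigma h(y)=\frac{e^{\mathcal K(\eta)-\eta x}}{2\pi}\int_{-\Omega}^\Omega e^{it(\mathcal K'(\eta)-x)-t^2/2+\mathcal R(t)}\,dt+O(e^{-8m}),\qquad|\mathcal R(t)|\le\tfrac12\delta't^2.\tag{12}$$

If $|x|>2\sqrt m$, take $\eta=2\sqrt m\,\operatorname{sign}x$. Then $\mathcal K(\eta)-\eta x\le-m$. Since $1/\varsigma\le\Xi$, part 2 follows.

If $|x|\le2\sqrt m$, solve $\mathcal K'(\eta)=x$. The solution has the sign of $x$, and $|\eta|\le2|x|\le\Omega/2$. It minimises $\mathcal K(\eta)-\eta x$ on $[-\Omega/2,\Omega/2]$. Comparing $\mathcal K(\eta)$ with $(1\pm\delta')\eta^2/2$ shows that
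$$|\mathcal K(\eta)-\eta x+x^2/2|\le\delta'x^2.$$
In particular, $e^{\mathcal K(\eta)-\eta x}\ge e^{-3m}$. The integral in (12) equals $\sqrt{2\pi}\,(1+O(\delta'+e^{-m}))$. Part 3 follows for small $\delta_0$ and large $m_0$. ∎

From now on $m\ge m_0$. By (8), $\varsigma_j^2\Xi^2\ge64s'N_j$. If $\Psi_j\le0$, then $s'N_j\ge m$ and $M_j/N_j\le8D'^2s$. We may therefore fix $A$ so that
$$\Psi_j\le0\ \Longrightarrow\ \text{cell }j\text{ is good}.\tag{13}$$

## 7. Proof of Theorem 1

Take $\kappa=Am/\Delta$. The output has density $\mathbb E\prod_j\tilde h_j(y_j)$. We compare it with $\mathbb E\prod_jh_j(y_j)$, and then compare the latter with $f$.

**First comparison.** Let $e_j=\|h_j-\tilde h_j\|_1$ and $\hat h_j=\chi(\cdot/\Xi)W_j$. By Cauchy–Schwarz and Plancherel,
$$\|h_j\|_1\le C\|\hat h_j\|_{H^1},\qquad\int_{|y|>y_0}|h_j|\le Cy_0^{-1/2}\|\hat h_j\|_{H^1}.\tag{14}$$
By (10), $\|\hat h_j\|_{H^1}\le C\Xi(1+N_j+M_j)\sup_{|\xi|\le2\Xi}|W_j(\xi)|$.

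On a good cell, $\int h_j=1$ gives $e_j\le2\int_{E_j^c}|h_j|$. Split this integral at $|y|=e^{2m/3}$, and use Lemma 7 and (14). On any other cell, $\Psi_j>0$ by (13), and we use $e_j\le1+\|h_j\|_1$ with (11). In both cases,
$$e_j\le C\Xi\,(1+N_j+M_j)\big(e^{-m/3}+e^{\Psi_j/2}\big).$$
Let $S$ be a nonempty set of cells. Since $\sum_j(N_j+M_j)\le L$,
$$\prod_{j\in S}(1+N_j+M_j)^2\le(C\kappa^4)^{|S|}e^{cL/\kappa^2}.$$
Cauchy–Schwarz and Lemmas 3 and 5 give $\mathbb E\prod_{j\in S}e_j\le(C\kappa^3e^{-m/3})^{|S|}$. Each $\tilde h_j$ has $L^1$ norm $1$, so
$$\Big\|\mathbb E\prod_jh_j-\mathbb E\prod_j\tilde h_j\Big\|_1\le\mathbb E\prod_j(1+e_j)-1\le(1+C\kappa^3e^{-m/3})^n-1 .$$

**Second comparison.** Let $\varpi$ be the inverse Fourier transform of $\chi(\cdot/\Xi)$. By Lemma 6, $\mathbb E\prod_jh_j=\mathbb E\prod_j(f_j*\varpi)$. With $t=\bar\rho^2\Xi^2U(I_j)$, we have
$$\|f_j*\varpi-f_j\|_1\le Ce^{-t/4}.$$
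For $t\le1$, this follows from $\|\varpi\|_1\le C$. For $t\ge1$, translate, rescale, and apply the first inequality of (14) to the Fourier transform $(1-\chi(\xi))e^{-t\xi^2/2}$. Expanding the product as before and using (9),
$$\Big\|\mathbb E\prod_jh_j-f\Big\|_1\le(1+Ce^{-6m})^n-1 .$$

Since $n\le T/\Delta$, the total variation error is at most $C\Delta^{-4}e^{-m/4}$. This is at most $\varepsilon$ for $m=\lceil C\log(2/(\varepsilon\Delta))\rceil$.

**Cost.** A lookup table with $O(1/\Delta)$ entries locates the cell of any time in $O(1)$ operations. So Steps 1 and 2 have expected cost $O(\kappa^2)$, by Lemma 3.

The polynomial $W_j$ satisfies $P_1W_j'=P_2W_j$, where $P_1,P_2$ are explicit polynomials of degree at most $5$ and $P_1(0)=1$. Its coefficients therefore obey a linear recurrence of bounded length. The integrals of $\xi^ke^{-i\xi y}$ over an interval obey a recurrence in $k$, by integration by parts. So one exact evaluation of $h_j$ costs $O(1+N_j+M_j)$.

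By Lemma 7(3), $h_j\mathbf 1_{E_j}$ is at most twice the normal density with mean $\bar y_j$ and variance $2\varsigma_j^2$, and its integral is at least $c$. Rejection sampling thus draws from $\tilde h_j$ with $O(1)$ expected evaluations. The total expected cost is $O(n+\kappa^2)=O(m^2/\Delta^2)$. ∎

## 8. Proof of Theorem 2

We construct proposals $q_m$ that are pointwise very close to $f$, and then a coin of bias exactly $f(y)/(2q_m(y))$. Neither function is ever computed. Expected costs are added using Wald's identity. We need one external tool.

**Linear Bernoulli factory** (M. Huber [18]). *Let $\theta>1$ and $\eta\in(0,1)$ be known. From independent coins of unknown bias $p\le(1-\eta)/\theta$, one can produce a coin of bias $\theta p$, using at most $9.5\,\theta/\eta$ coins on average.*

### 8.1 Reduction to $b>0$

Suppose $b=0$. Put $b'=\ell/2$ and $K'=K_{-b'}\ge K$. Then $U=K'*(\Theta-b'U)$, so $(U,Z)$ solves (1) with data $(K',b')$. Since $K'_Q=K_{Q-b'}$, assumption (A1) holds with $\ell'=b'$.

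The new lifetime has density $RK_{R-b'}$, whose mass is
$$\frac R{R-b'}\,\mathbb P(\tau_{R-b'}\le T)\le\frac R{R+b'}.$$
Flip a coin with this bias, using the factory. On tails, return $\infty$. On heads, draw $\tau_{R-b'}$ until it is finite. The expected cost is $O(\kappa)$. So we may assume $b>0$, at the price of a factor $O(\kappa)$.

### 8.2 The proposals

At *level* $m$, we now take $m\ge C_3\Delta^{-2}$ and $\kappa=A'm^3/\Delta^4$. The constants $A'\ge A$ and then $C_3$ are chosen large. Then $\Xi^n\le e^{m/20}$ and $\kappa\le Cm^5$. Growing a forest and evaluating $h(y):=\prod_jh_j(y_j)$ has expected cost at most $C\kappa^3\le Cm^{15}$.

Let $\epsilon=b/(2R)$. Let $P$ be the sum over $j$ of the number of particles born by time $t_j$ that die after $t_j$. Define
$$J=\frac{\epsilon P+\epsilon^2\sum_jN_j}{2n},\qquad G=\{J\le m\ \text{ and }\ \varsigma_j\Xi\ge8\sqrt m\text{ for all }j\}.$$
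Since $\sum_jM_j\le P$ and $\epsilon\ge c/\kappa$,
$$\sum_jM_j\le Cn\kappa J,\qquad\varsigma_j^2+|\bar y_j|\le CnJ.\tag{15}$$
By (11) and (15), every forest satisfies
$$\prod_j|W_j(\xi_j)|\le e^{CnJ\Xi^2/\kappa}\le e^{J/4}\quad(|\xi|_\infty\le2\Xi),\qquad|h|\le\Xi^ne^{J/4}.\tag{16}$$

On $G$ we have $N_j\ge c\kappa^2\Delta^2/m$ and $M_j\le Cn\kappa m$, so $\delta_j\le C/(A'nm)$. Thus all cells are good, and Lemma 7 gives $|\log(h_j/g_j)|\le1/n$ on $E_j$. Put $E=\prod_jE_j$ and $g(y)=\prod_jg_j(y_j)$. Then
$$0\le\mathbf 1_G\mathbf 1_E(y)h(y)\le\min\big(\Xi^n,\,3g(y)\big).\tag{17}$$
Define
$$q_m(y)=\mathbb E\big[\mathbf 1_G\mathbf 1_E(y)h(y)\big].$$

### 8.3 Sampling rare forests

**Lemma 8.** *There are two procedures of expected cost at most $Cm^{15}$. Each returns a forest and a weight $\omega\ge0$. Writing $\tilde{\mathbb E}$ for expectation over the procedure, for every integrable function $F$ of the forest:*

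* *(a) for the first, $\tilde{\mathbb E}[\omega F]=\mathbb EF$ and $\omega\le Ce^{-J}$;*
* *(b) for the second, $\tilde{\mathbb E}[\omega F]=\mathbb E[F;G^c]$ and $\omega\le Cn\,e^{-\max(m,J)}$.*

*Proof.* (a) Let $\nu=(1+\epsilon)^{(n-j+1)/n}$ on $I_j$, so that $\epsilon/(2n)\le\nu-1\le\epsilon\le\frac12$. Since $r\epsilon\le b/4$,
$$\Lambda:=p_2\nu+\frac{p_0}\nu=1-\frac{(\nu-1)(b-r(\nu-1))}{\nu R}\le1-\frac{\epsilon^2}{2n}.$$
Grow a forest with root intensity $\kappa\nu\,d\mu$, in which a particle dying at $y\le T$ splits with probability $p_2\nu(y)/\Lambda(y)$. The mean number of children of such a particle is
$$1+\frac{r\nu^2-r-b}{\nu R\Lambda}\le1-\frac b{4R},$$
so the expected size of the forest is $O(\kappa^2)$.

The number of particles alive at $t_j$ equals the number of roots, plus the number of splits, minus the number of leaf deaths, all counted up to $t_j$. Hence the likelihood ratio is
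$$\omega=\exp\Big(\kappa\int(\nu-1)\,d\mu\Big)(1+\epsilon)^{-P/n}\prod_{\text{deaths }y\le T}\Lambda(y)\le Ce^{-J}.$$

(b) Partition $G^c$ into $G_0=\{J>m\}$ and $G_1,\dots,G_n$. Here $G_j$ is the event that $J\le m$ and $j$ is the first index with $\varsigma_j\Xi<8\sqrt m$. We choose one piece uniformly and multiply its weight by $n+1$. For $G_0$, use (a) with the weight $\omega\mathbf 1_{G_0}$.

For $G_j$, grow a forest and delete each tree independently with probability $1-e^{-s'N_j(\text{tree})}$. The trees form a Poisson process, so
$$\mathbb E[Fe^{-s'N_j}]=z\,\tilde{\mathbb E}F,\qquad z=\mathbb Ee^{-s'N_j}\le e^{-6m}.$$
The number $z$ is also the probability that no tree is deleted. Repeating the experiment with root intensity $\kappa\mu/(3m)$ therefore gives a coin of bias $z^{1/(3m)}\le\frac14$. The factory doubles this bias with $O(1)$ coins.

Let $\hat z$ be $8^{-m}$ times the product of $3m$ independent doubled coins. Then $\hat z$ has mean $z$. Take $\omega=\hat z\,e^{s'N_j}\mathbf 1_{G_j}$. On $G_j$ we have $s'N_j<m$ by (8), so $\omega\le(e/8)^m\le e^{-m}$. ∎

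### 8.4 Estimating the error

**Lemma 9.** *Given $y\in\mathbb R^n$, one can generate, at expected cost at most $Cm^{15}$, a random variable $\mathcal E$ with mean $f(y)-q_m(y)$ and with $|\mathcal E|\le e^{-m/2}$ almost surely.*

*Proof.* Put $\chi_m(\xi)=\prod_j\chi(\xi_j/\Xi_m)$. By Lemma 6 and Fourier inversion,
$$f(y)-q_m(y)=\mathbb E[h(y)\mathbf 1_{y\notin E};G]+\mathbb E[h(y);G^c]+\sum_{k\ge1}\int(\chi_{2^km}-\chi_{2^{k-1}m})(\xi)\,\Phi(\xi)e^{-i\xi\cdot y}\frac{d\xi}{(2\pi)^n}.$$
Estimate the first term with one forest. By Lemma 7, this estimator is bounded by $C\Xi^ne^{-m}$. Estimate the second term with Lemma 8(b). By (16), this estimator is bounded by $Cn\Xi^ne^{-3m/4}$.

For the series, choose $k\ge1$ with probability $\pi_k=(1-2^{-16})2^{-16(k-1)}$. Work at level $m'=2^km$, with $\Xi'=\Xi_{m'}$, and draw $\xi$ uniformly from $[-2\Xi',2\Xi']^n$. The difference of cutoffs lies in $[0,1]$, and it vanishes unless $|\xi|_\infty\ge\Xi'/2$.

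For such $\xi$, estimate $\Phi(\xi)$ by Lemma 6. Use one forest for the part on $G$, and Lemma 8(b) for the part on $G^c$. The first estimator is bounded by $e^{-4m'}$, by Lemma 7(1). The second is bounded by $Cne^{-3m'/4}$, by (16). Multiply their sum by the difference of cutoffs and by $e^{-i\xi\cdot y}(2\Xi'/\pi)^n/\pi_k$, and take the real part. The result is unbiased for the series, and it is bounded by $Cn\,m'^{16}\,\Xi'^ne^{-3m'/4}$.

For large $C_3$, each of the three bounds is at most $e^{-m/2}/3$. The expected cost of the last estimator is at most $\sum_k\pi_k\,C(2^km)^{15}\le Cm^{15}$. ∎

### 8.5 The correction coin

**Lemma 10.** *There is $C_4\ge C_3$ with the following property. If $\varrho\ge1$, $|y|_\infty\le\varrho$ and $m\ge C_4\Delta^{-4}\varrho^2$, then $q_m(y)>0$, and a coin of bias $f(y)/(2q_m(y))$ can be generated at expected cost at most $C$.*

*Proof.* We first bound $f$ from below. Apply (9) with $n$ in place of $m$. By Markov's inequality, with probability at least $1-ne^{-5n}$, all cells satisfy $U(I_j)\ge c\Delta^2/n\ge c\Delta^3$. By Lemma 3 and Doob's inequality, $U_T+\sup_t|Z_t|\le C$ with probability at least $\frac34$. On the intersection of these events, the conditional means and variances of the $Y_j$ are bounded by $C$. Hence, for large $C_4$,
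$$f(y)\ge\tfrac12\big(ce^{-C\Delta^{-3}\varrho^2}\big)^n\ge e^{-m/20}.$$

Let $p=q_m(y)/\Xi^n$ and $t=e^{-m/8}$. By Lemma 9, $q_m(y)\ge e^{-m/20}-e^{-m/2}$, so $p\ge2t$. By (17), one forest gives a coin of bias $p$. Now write
$$\frac tp=\sum_{k\ge0}t(1-t)^k\Big(\frac{1-p}{1-t}\Big)^k,\qquad\text{where}\quad\frac{1-p}{1-t}\le1-t .$$
Draw $k$ with probability $t(1-t)^k$, and multiply $k$ factory coins of bias $(1-p)/(1-t)$. This gives a coin $\mathcal C\in\{0,1\}$ of bias $t/p$. It uses at most $19t^{-2}=19e^{m/4}$ forests on average.

Put $\eta=e^{-3m/8}\Xi^{-n}$. With probability $1-\eta$, return a fair coin. With probability $\eta$, generate $\mathcal C$ and, independently, $\mathcal E$ from Lemma 9. Then return heads with probability $\frac12(1+e^{m/2}\mathcal E\,\mathcal C)$, which lies in $[0,1]$. The overall probability of heads is
$$\frac12+\frac\eta2\,e^{m/2}\big(f(y)-q_m(y)\big)\frac{t\,\Xi^n}{q_m(y)}=\frac{f(y)}{2q_m(y)}.$$
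The expected cost is at most $C+Ce^{-3m/8}e^{m/4}m^{15}\le C$. ∎

### 8.6 The exact sampler

For $k\ge0$, let $\varrho_k=2^kC_5\Delta^{-3}$ and $m^{(k)}=\lceil C_4\Delta^{-4}\varrho_k^2\rceil$, where $C_5$ is large. Partition $\mathbb R^n$ into
$$S_0=\{|y|_\infty\le\varrho_0\},\qquad S_k=\{\varrho_{k-1}<|y|_\infty\le\varrho_k\}\quad(k\ge1).$$
Repeat the following round until it succeeds.

1. Choose $k=0$ with probability $\frac12$, and each $k\ge1$ with probability $2^{-31k}$. With the remaining probability, the round fails. Work at level $m^{(k)}$.
2. If $k=0$, grow a forest, and fail unless $G$ holds. Draw $y$ from $g$, and keep it with probability $\mathbf 1_{E\cap S_0}(y)\,h(y)/(3g(y))$.
3. If $k\ge1$, draw a weighted forest by Lemma 8(a), and draw $y$ uniformly from $[-\varrho_k,\varrho_k]^n$. Keep $y$ with probability
$$\tfrac16\,2^{31k}(2\varrho_k)^n\,\omega\,\mathbf 1_G\,\mathbf 1_{E\cap S_k}(y)\,h(y).\tag{18}$$
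4. If $y$ was kept, flip the coin of Lemma 10. On heads, the round succeeds and outputs $y$.

**The probabilities are valid.** The probability in step 2 lies in $[0,1]$ by (17). For (18), let $y\in S_k$ and choose $j$ with $|y_j|>\varrho_k/2$. On $G$, every factor of $g$ is at most $\Xi$.

Suppose $J\le c\varrho_k/n$, with $c$ small. Then (15) gives $|\bar y_j|\le\varrho_k/4$ and $\varsigma_j^2\le\varrho_k$, so $g(y)\le\Xi^ne^{-\varrho_k/32}$. If instead $J>c\varrho_k/n$, then $\omega\le Ce^{-c\varrho_k/n}$. In both cases, (17) bounds (18) by
$$C\,2^{31k}(2\varrho_k\Xi)^ne^{-c\varrho_k/n}.$$
We have $2^k\le\varrho_k$, $\Xi\le C\varrho_k^4$ and $n\le C\varrho_k^{1/3}$. So the logarithm of this bound is at most $C\varrho_k^{1/3}\log\varrho_k-c\varrho_k^{2/3}$, which is negative for large $C_5$.

**The output is exact.** After steps 1 to 3, the kept point has sub-probability density $\frac16q_{m^{(k)}}(y)$ on $S_k$, for every $k\ge0$. Step 4 turns this into $\frac1{12}f(y)$ on all of $\mathbb R^n$. So each round succeeds with probability $\frac1{12}$, and the output has density $f$.

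**The cost is polynomial.** Since $m^{(k)}\le C4^k\Delta^{-10}$, the expected cost of a round is at most
$$C\sum_{k\ge0}2^{-31k}\big(m^{(k)}\big)^{15}\le C\Delta^{-150}.$$
This proves Theorem 2. No attempt has been made to optimise the exponent. ∎

## References

1. E. Abi Jaber, *Weak existence and uniqueness for affine stochastic Volterra equations with $L^1$-kernels*, Bernoulli 27 (2021).
2. E. Abi Jaber, E. Attal, *Simulating integrated Volterra square-root processes and Volterra Heston models via Inverse Gaussian*, arXiv:2504.19885.
3. E. Abi Jaber, M. Larsson, S. Pulido, *Affine Volterra processes*, Ann. Appl. Probab. 29 (2019).
4. A. Alfonsi, A. Kebaier, *Weak error approximation for rough and Gaussian mean-reverting stochastic volatility models*, arXiv:2602.18234.
5. A. Alfonsi, E. Lombardo, *High order approximations and simulation schemes for the log-Heston process*, arXiv:2407.17151.
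6. C. Bayer, S. Breneis, (a) *Weak Markovian approximations of rough Heston*, preprint (2023); (b) *Efficient option pricing in the rough Heston model using weak simulation schemes*, arXiv:2310.04146.
7. M. Broadie, Ö. Kaya, *Exact simulation of stochastic volatility and other affine jump diffusion processes*, Oper. Res. 54 (2006).
8. X. Dai, Q. Yin, D. Jin, *Fundamental weak convergence theorem for stochastic Volterra integral equations and its applications*, arXiv:2606.29458.
9. O. El Euch, M. Rosenbaum, *The characteristic function of rough Heston models*, Math. Finance 29 (2019).
10. S. N. Evans, N. O'Connell, *Weighted occupation time for branching particle systems and a representation for the supercritical superprocess*, Canad. Math. Bull. 37 (1994).
11. P. K. Friz, W. Salkeld, T. Wagenhofer, *Weak error estimates for rough volatility models*, Ann. Appl. Probab. 35 (2025).
12. D. Fulger, E. Scalas, G. Germano, *Monte Carlo simulation of uncoupled continuous-time random walks yielding a stochastic solution of the space-time fractional diffusion equation*, Phys. Rev. E 77 (2008).
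13. P. Gassiat, *Weak error rates of numerical schemes for rough volatility*, SIAM J. Financial Math. 14 (2023).
14. J. Gatheral, *Efficient simulation of affine forward variance models*, Risk (2022).
15. A. Göbel, J. Liu, P. Manurangsi, M. Pappik, *Perfect sampling from rapidly mixing Markov chains*, arXiv:2410.00882.
16. G. Gripenberg, S.-O. Londen, O. Staffans, *Volterra Integral and Functional Equations*, Cambridge University Press, 1990.
17. F. Huber, *Pathwise non-uniqueness of the rough CIR and the rough Heston model*, arXiv:2612.01310.
18. M. Huber, *Nearly optimal Bernoulli factories for linear functions*, Combin. Probab. Comput. 25 (2016).
19. E. Lombardo, *Approximation and regularity results for the Heston model and related processes*, PhD thesis, arXiv:2504.21658.
20. H. P. McKean, *Application of Brownian motion to the equation of Kolmogorov–Petrovskii–Piskunov*, Comm. Pure Appl. Math. 28 (1975).
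21. E. Neuman, *Pathwise nonuniqueness in the rough Heston model*, arXiv:2612.02277.
22. A. Richard, X. Tan, F. Yang, *On the discrete-time simulation of the rough Heston model*, SIAM J. Financial Math. 14 (2023).
23. X. Wang, Y. Wang, L. Zhu, *Marked INAR model and the rough Hawkes–Heston limit*, arXiv:2611.29565.
24. G. Žitković, *A superprocess-based approach to rough CIR processes and Feller random measures*, arXiv:2610.05675.
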